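# A short proof that unit subsidies suffice for dichotomous valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman, Krishna, Narahari and Sadhukhan proved that if all marginal values are 0 or 1, then indivisible goods can be allocated without envy, in polynomial time, by paying each agent 0 or 1. We give a half-page proof that uses no earlier result on fair division. The allocation we construct is also envy-free up to one good before the subsidies are paid, which answers a question from their paper.

## 1. The result and its background

There are $n$ agents and a set $M$ of $m\ge 1$ indivisible goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$, given by a value oracle. The valuations are *dichotomous*:
$$v_i(\emptyset)=0,\qquad v_i(S\cup\{g\})-v_i(S)\in\{0,1\}\quad\text{for all } S\subseteq M,\ g\in M.$$
In particular, all values are integers. We do not assume additivity, submodularity or subadditivity.

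**Theorem.** *For any dichotomous valuations, there are a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles and subsidies $p\in\{0,1\}^n$ with $\sum_i p_i\le n-1$ such that:*

**(a)** $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ *for all $i,j$;*

**(b)** *every nonempty $A_j$ contains a good $g_j$ such that $v_i(A_i)\ge v_i(A_j\setminus\{g_j\})$ for all $i$.*

*They can be computed with $nm$ value queries and $O(n^2m)$ further operations.*

Part (a), with a polynomial-time algorithm, is the main theorem of Barman, Krishna, Narahari and Sadhukhan [1]. It is tight: if there is a single good, worth 1 to everyone, then all $n-1$ agents who do not receive it must be paid. Part (b) implies *envy-freeness up to one good* (EF1).

**Previous results.** One unit of subsidy per agent was shown to suffice for binary additive valuations by Halpern and Shah [7], for binary submodular valuations by Goko et al. [6], and for additive valuations with item values in $[0,1]$ by Brustle et al. [3]. Lu, Mackenzie and Suzuki [9] simplified the last result and extended it to additive goods and chores. For general monotone valuations with marginals at most 1, Dupré la Tour and Suzuki [5] bound the total subsidy by $O(n^{3/2}\sqrt{\log n})$. None of these results implies (a).

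To my knowledge, the only previous proof of (a) is that of [1]. In September 2026, Sarkar and Sadhukhan [10] proved the analogue for chores, including EF1. They also treated mixtures of goods and chores, handling the goods by the argument of [1].

**What is new.** The main contribution is the proof in Section 2, which is compared with the earlier proof in Section 3. The simultaneous guarantee of (a) and (b) also appears to be new. Barman et al. show that their algorithm can violate EF1, and they leave adding that guarantee as an open direction.

## 2. The proof

Think of a unit of subsidy as a coin. A *package* is a set $S$ of goods together with $c\in\{0,1\}$ coins. It is worth $v_i(S)+c$ to agent $i$. Each agent holds one package, initially a coin and no goods. We maintain the invariant that **nobody envies another agent's package**.

While some good $g$ is unallocated, perform the following step. Let $u_i$ be the worth to $i$ of her own package. Draw an arc $i\to j$ if $j$'s package is also worth $u_i$ to $i$, allowing $i=j$. The numbers $u_i$ and the arcs always refer to the start of the step. A missing arc means a worth of at most $u_i-1$, so:

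> $(*)$ If $i\not\to j$, then $j$'s package is still worth at most $u_i$ to $i$ after one good or one coin is added to it.

Choose a strongly connected component $C$ that no arc enters from outside. One exists because contracting the components leaves an acyclic graph.

**Case 1: nobody in $C$ has a coin.** Give every member of $C$ a coin. Each member gains 1 and no package gains more, so members of $C$ envy nobody. An agent outside $C$ has no arc into $C$, so she envies nobody by $(*)$.

**Case 2: some $s\in C$ has a coin.** Add $g$ to the package of $s$. This does not hurt $s$, so if nobody envies $s$, the invariant holds and the step ends.

Otherwise some agent $i\ne s$ envies $s$. By $(*)$ we have $i\to s$. Hence $i\in C$, and the arc $i\to s$ lies on a simple cycle. The enlarged package is worth at most $u_k+1$ to every agent $k$, and exactly $u_i+1$ to $i$. Remove its coin. It is now worth at most $u_k$ to every $k$, and exactly $u_i$ to $i$. Let each agent on the cycle take her successor's package, so that $i$ takes the modified one. Every agent $k$ now holds a package worth $u_k$ to her, and no package is worth more to her. The invariant is restored.

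**Termination.** Case 2 occurs once per good and removes at most one coin each time. Case 1 adds at least one coin, and the number of coins never exceeds its initial value $n$. So Case 1 occurs at most $m$ times, and all goods are allocated within $2m$ steps. Let $(A_i,p_i)$ be the final package of agent $i$. The invariant is (a). If all $p_i$ equal 1, replace them all by 0. This preserves (a) and ensures $\sum_i p_i\le n-1$.

**Running time.** Store the worth of each package to each agent. Only the addition of a good requires new queries, one per agent. Building the graph and finding $C$ and the cycle take $O(n^2)$ operations per step, by depth-first search.

This proves the theorem of [1]. It remains to prove the additional statement (b).

**Proof of (b).** No step lowers any $u_i$. Let $g_j$ be the last good added to the package whose final set of goods is $A_j$. At the start of that step, this package consisted of $A_j\setminus\{g_j\}$ and a coin, and nobody envied it. Taking $u_i$ at that moment, we get for every $i$
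$$v_i(A_j\setminus\{g_j\})+1\ \le\ u_i\ \le\ v_i(A_i)+1. \qquad\blacksquare$$

## 3. Comparison and credit

**The earlier proof.** The algorithm of [1] also adds goods one at a time, but it recomputes the *minimum* subsidies after each good. Its analysis rests on two theorems of Halpern and Shah [7]. The first characterizes the allocations that subsidies can make envy-free, in terms of welfare-maximizing matchings and weighted cycles. The second expresses minimum subsidies as longest-path weights.

A recipient for each good is then found by one of two subroutines. The first solves a family of maximum-weight matching problems. If it fails, the second tries candidate recipients in turn, recomputing longest paths for each. To show that this search ends, the authors join paths from successive trials into a closed walk, decompose it into zero-weight cycles, and contradict the failure of the first subroutine. Besides the two cited theorems, the proof uses six lemmas and two propositions.

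**Why this is no longer needed.** We do not keep the subsidies minimal, and we pay *before* placing a good. Once a component with no entering arc contains a coin, any package in it with a coin can take the next good. Whoever would envy the result lies in the same component, so the package can be passed to her in exchange for its coin. There is therefore no search for a recipient, and no use of edge weights, longest paths, welfare maximization or the theorems of [7].

Paying first also gives EF1. Every good is added to a package that nobody envies even though it contains a coin.

**Borrowed ideas.** The individual ingredients have precedents.

- Maintaining 0/1 subsidies one good at a time, and trading a subsidy for a good after permuting bundles, come from [1].
- Rotating bundles along a cycle, and proving EF1 by removing the last good added, go back to Lipton et al. [8].
- Bei et al. [2] use indifference arcs and give a divisible good to a set of agents that no arc enters. Case 1 is a discrete version of this.
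- Bu, Song and Yu [4] use observation $(*)$, without money, to find allocations that are envy-free up to any good.
- For chores with binary marginals, Tao et al. [11] use indifference cycles and components with no *leaving* arc. Sarkar and Sadhukhan [10] add subsidies to the output of that algorithm.

The new step is to run the component argument on packages that already contain the money, with the two-case rule of Section 2.

**Remark (bundles containing chores).** The verification of Cases 1 and 2 uses only that all values are integers and that the item $g$ has marginals in $\{0,1\}$. It applies to any envy-free assignment of packages, and Case 1 can occur at most $n$ times in a row. So such an item can always be added while preserving envy-freeness with 0/1 subsidies, even when the bundles already contain chores. This gives a short proof of the key step by which [10] extends the unit-subsidy bound from chores to mixed instances.

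## References

[1] S. Barman, A. Krishna, Y. Narahari and S. Sadhukhan. Achieving envy-freeness with limited subsidies under dichotomous valuations. *IJCAI 2022*, 60–66. arXiv:2201.07419.

[2] X. Bei, Z. Li, J. Liu, S. Liu and X. Lu. Fair division of mixed divisible and indivisible goods. *Artificial Intelligence* 293 (2021), 103436.

[3] J. Brustle, J. Dippel, V. V. Narayan, M. Suzuki and A. Vetta. One dollar each eliminates envy. *EC 2020*, 23–39. arXiv:1912.02797.

[4] X. Bu, J. Song and Z. Yu. EFX allocations exist for binary valuations. *IJTCS-FAW 2023*. arXiv:2308.05503.

[5] M. Dupré la Tour and M. Suzuki. Subquadratic subsidies for nonnegative or nonpositive valuations. arXiv:2609.08272, 2026.

[6] H. Goko, A. Igarashi, Y. Kawase, K. Makino, H. Sumita, A. Tamura, Y. Yokoi and M. Yokoo. A fair and truthful mechanism with limited subsidy. *Games and Economic Behavior* 144 (2024), 49–70.

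[7] D. Halpern and N. Shah. Fair division with subsidy. *SAGT 2019*, 374–389.

[8] R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. *EC 2004*, 125–131.

[9] X. Lu, S. Mackenzie and M. Suzuki. Optimal subsidy bounds for goods and chores: one dollar each suffices. arXiv:2607.10089, 2026.

[10] M. Sarkar and S. Sadhukhan. Envy-free chore allocation with unit subsidies under negative dichotomous valuations. arXiv:2609.14465, 2026.

[11] B. Tao, X. Wu, Z. Yu and S. Zhou. On the existence of EFX (and Pareto-optimal) allocations for binary chores. arXiv:2308.12177, 2023.
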